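\documentclass{amsart}

\usepackage[shortlabels]{enumitem}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Hur}{\operatorname{Hur}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title[Fundamental classes for intersection spaces]
{Fundamental Classes for Intersection Spaces by a Dimension Count}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Wrazidlo proved that one cell suffices to turn the middle perversity
intersection space of a depth one Witt space into a rational Poincar\'e duality
space, if the truncation cones of the link bundles have surjective rational
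Hurewicz homomorphisms in the top degree. We give a short proof. The Serre
spectral sequence shows that a fiberwise truncation carries at most half of the
homology of the link bundle. Once the cell is attached, cap product with the
new class is injective, and this inequality makes it bijective. The argument
uses no intersection homology and no duality between truncations and
cotruncations, and it does not require the singular strata to be orientable.
We also recover Wrazidlo's results on local duality obstructions and on the
signature.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Banagl's intersection spaces \cite{ban} are obtained from a pseudomanifold $X$
by removing a neighborhood of the singular set and coning off the low degree
homology of the links. For isolated singularities, their reduced rational Betti
numbers satisfy Poincar\'e duality across complementary perversities. Banagl
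and Chriestenson \cite{bc} extended the construction to twisted link bundles in
depth one. They obtained duality when certain cup products, the \emph{local
duality obstructions}, vanish. Geske \cite{ges} developed a version of the
theory for chain complexes, and Agust\'in and Fern\'andez de Bobadilla
\cite{ab} one for constructible sheaves.

None of these duality isomorphisms is given as cap product with a fundamental
class of the intersection space. For Witt spaces with isolated singularities
and simply connected links, Klimczak \cite{klim} produced such a class by
attaching a top dimensional cell. Wrazidlo \cite{wra} extended this to Witt
spaces of depth one, under a condition on a rational Hurewicz homomorphism.

The purpose of this paper is to give a simpler proof of Wrazidlo's theorem. The
proof in \cite{wra}, which is the only earlier one we know, rests on Lemma~6.6
and Proposition~6.7 of \cite{bc}. These compare the fiberwise truncation and
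cotruncation of a link bundle, and they come from a local to global
identification with the intersection homology of the cone bundle and from
duality for that singular space. Wrazidlo then computes the homology of the
completed pair degree by degree. We observe that a single inequality between
total Betti numbers is enough, and that this inequality follows directly from
Poincar\'e duality for the total space of the link bundle, which is a manifold.

Several ideas are taken from earlier work. The cell attachment, and the use of
the boundary formula for cap products together with a comparison of ranks, are
due to Klimczak and Wrazidlo. That truncations force differentials in the
spectral sequence of a bundle to vanish is known from \cite{banflat} and
\cite{ab}. Finding isotropic subspaces by means of the multiplicative structure
of this spectral sequence goes back to Chern, Hirzebruch and Serre \cite{chs}.
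Our contribution is to combine these into the proof in
Section~\ref{sec cones}. The supplementary arguments in
Sections~\ref{sec rht} and~\ref{sec signature} are largely condensed versions
of known ones, credited where they occur. No result of \cite{bc}, \cite{klim}
or \cite{wra} is assumed.

Section~\ref{sec results} states the theorem and outlines its proof, and
Section~\ref{sec notation} fixes notation. Section~\ref{sec cones} proves the
main theorem on link bundles. Section~\ref{sec rht} treats a partial converse
concerning the obstructions. In Section~\ref{sec signature} we pass to Witt
spaces, compute the signature, and give an example.

\section{Statement of results}\label{sec results}

Consider first a compact $n$-dimensional Witt space $X$ with a single singular
stratum $B$. Removing an open tubular neighborhood of $B$ leaves an oriented
manifold $M$, whose boundary $E$ fibers over $B$ with fiber the link $L$. An
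equivariant Moore approximation of $L$ of degree
$\lfloor(\dim L+1)/2\rfloor$ gives a fiberwise truncation $F\colon Y\to E$.
The \emph{truncation cone} is $C=\cone(F)$, and the middle perversity
intersection space is $IX=C\cup_E M$.

\begin{theorem}[Wrazidlo]\label{thm intro}
If $n\ge3$ and the Hurewicz homomorphism
$\pi_{n-1}(C)\otimes\Q\to H_{n-1}(C;\Q)$ is surjective, then an $n$-cell can be
attached to $IX$ so that the result is a rational Poincar\'e duality space of
dimension $n$.
\end{theorem}

This is \cite[Theorem~2.1]{wra}. The main theorem behind it,
\cite[Theorem~4.1]{wra}, decides exactly when a cell attachment turns $(C,E)$
into a Poincar\'e duality pair; see Theorem~\ref{thm main}. The version for
several strata, \cite[Theorem~6.3]{wra}, also covers the obstructions and the
signature; see Theorem~\ref{thm witt}.

The proof has two steps. Write $\beta$ for the total rational Betti number.
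\begin{enumerate}[(1)]
\item The rows of the Serre spectral sequence of $E$ below the truncation
degree define a subspace of $H^*(E;\Q)$. It maps isomorphically to $H^*(Y;\Q)$,
and it is isotropic for the cup product pairing. Hence
$2\beta(Y)\le\beta(E)$.
\item Attach a cell to $C$ that kills the image of $[E]$, and call the result
$W$. Cap product with a lift of $[E]$ is an injection
$H^*(W;\Q)\to H_*(W,E;\Q)$. Its source has dimension $\beta(E)-\beta(Y)$ and
its target has dimension $\beta(Y)$. By (1), it is bijective.
\end{enumerate}

\section{General notation}\label{sec notation}

Homology and cohomology are singular and have rational coefficients. We set
$\beta(Z)=\sum_j\dim H_j(Z)$, and similarly for pairs. Mapping cones are
unreduced and based at the cone point. We write
$\Hur\colon\pi_{n-1}(Z)\otimes\Q\to H_{n-1}(Z)$ for the rational Hurewicz
homomorphism, where always $n\ge3$. Every element of $\pi_{n-1}(Z)\otimes\Q$ has
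the form $[\phi]\otimes q$. So the image of $\Hur$ consists of the rational
multiples of the classes $\phi_*[S^{n-1}]$, for based maps
$\phi\colon S^{n-1}\to Z$.

A pair $(W,E)$ whose homology groups $H_j(W)$, $H_j(E)$ have finite dimension
is a \emph{rational Poincar\'e duality pair} of dimension $n$, with
\emph{orientation class} $\mu\in H_n(W,E)$, if
$-\cap\mu\colon H^r(W)\to H_{n-r}(W,E)$ is bijective for all $r$. If
$E=\emptyset$, we call $W$ a \emph{rational Poincar\'e duality space}.

Let $E\to B$ be a fiber bundle with fiber $L$ and structure group $G$. A
\emph{$G$-equivariant Moore approximation of degree $k$} is a $G$-map
$f\colon L_<\to L$ that is bijective on $H_j$ for $j<k$, where $H_j(L_<)=0$ for
$j\ge k$. Let $Y\to B$ be the associated bundle with fiber $L_<$; in
\cite{bc,wra} its total space is written $\operatorname{ft}_<E$. The map
$F\colon Y\to E$ over $B$ that equals $f$ on each fiber is the \emph{fiberwise
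truncation}.

We use the Serre spectral sequence in the following standard form
(\cite[Chapter~XIII]{whi}, \cite{dre}). For a fiber bundle $Z\to B$ with fiber
$T$, there are finite decreasing filtrations $\cF^sH^j(Z)$, equal to $H^j(Z)$
for $s\le0$, and a spectral sequence with differentials $d_r$ of bidegree
$(r,1-r)$ such that
\[
\cE_2^{s,t}(Z)=H^s(B;\mathcal H^t(T)),\qquad
\cE_\infty^{s,t}(Z)=\cF^sH^{s+t}(Z)/\cF^{s+1}H^{s+t}(Z).
\]
Here $\mathcal H^t(T)$ is the local system of fiber cohomology groups. These
data are natural for maps over $B$, and cup products satisfy
$\cF^s\cdot\cF^{s'}\subset\cF^{s+s'}$. If $B$ is a closed $b$-manifold, its
cohomology with any local coefficients vanishes above degree $b$, so that
$\cF^{b+1}=0$.

\section{Truncation cones}\label{sec cones}

In this section $E\to B$ is a fiber bundle of nonempty closed manifolds with
closed manifold fiber $L$ and structure group $G$. We assume that $E$ is
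oriented, but none of the manifolds has to be connected. Put
\[
b=\dim B,\qquad c=\dim L,\qquad n-1=b+c=\dim E.
\]
Let $f\colon L_<\to L$ be a $G$-equivariant Moore approximation of degree
$k\ge1$, let $F\colon Y\to E$ be the fiberwise truncation, and let
$C=\cone(F)$. Following \cite[Section~4]{wra}, the \emph{local duality
obstructions} are the products $x\cup y$ with $x\in\widetilde H^i(C)$ and
$y\in\widetilde H^{n-1-i}(C)$, for all $i$.

\begin{theorem}\label{thm main}
Suppose that $n\ge3$ and $2k\le c+1$. The following are equivalent.
\begin{enumerate}[(i)]
\item For some based map $\phi\colon S^{n-1}\to C$, the pair
$(C\cup_\phi D^n,E)$ is a rational Poincar\'e duality pair of dimension $n$
with an orientation class $\mu$ such that $\partial\mu=[E]$.
\item The image $z\in H_{n-1}(C)$ of $[E]$ lies in the image of $\Hur$.
\item $\Hur\colon\pi_{n-1}(C)\otimes\Q\to H_{n-1}(C)$ is surjective.
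\end{enumerate}
When they hold, all local duality obstructions vanish.
\end{theorem}

\begin{remark}
In \cite[Theorem~4.1]{wra}, $f$ is a Moore approximation of both degrees
$c-\overline p(c+1)$ and $c-\overline q(c+1)$, for complementary perversities
$\overline p$ and $\overline q$. These two integers are positive and have sum
$c+1$. Taking $k$ to be the smaller one, we see that Theorem~\ref{thm main}
contains that theorem. We do not need its further hypotheses that $B$ and $L$
are oriented and that $B$ has a good cover.
\end{remark}

\subsection{The size of a fiberwise truncation}

\begin{proposition}\label{prop half}
The map $F_*\colon H_j(Y)\to H_j(E)$ is injective for all $j$ and bijective for
$j<k$. If $2k\le c+1$, then moreover $H_{n-1}(Y)=0$ and
$2\beta(Y)\le\beta(E)$.
\end{proposition}

\begin{proof}
Put $A^j=\cF^{j-k+1}H^j(E)$. We first show that
\begin{equation}\label{eq A}
F^*\colon A^j\longrightarrow H^j(Y)\quad\text{is bijective for all }j.
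\end{equation}
The rows $t\ge k$ of $\cE_r(Y)$ are zero for all $r\ge2$. Write
$\cE_r(E)=S_r\oplus K_r$, where $S_r$ is the sum of the rows $t<k$ and $K_r$ is
the sum of the other rows. We claim that $F^*\colon S_r\to\cE_r(Y)$ is
bijective. For $r=2$ this holds because $f$ is a Moore approximation. Assume it
for some $r$. Then $K_r$ is the kernel of the chain map
$F^*\colon\cE_r(E)\to\cE_r(Y)$, so it is a subcomplex. Also $S_r$ is a
subcomplex, since $d_r$ lowers $t$. Thus $S_{r+1}=H(S_r)$, which maps
bijectively to $H(\cE_r(Y))=\cE_{r+1}(Y)$. This proves the claim for all $r$,
and hence for $r=\infty$.

The graded pieces of $A^j$ are the groups $\cE_\infty^{j-t,t}(E)$ with $t<k$.
So the map in \eqref{eq A} is bijective on graded pieces, and \eqref{eq A}
follows. Since $A^j=H^j(E)$ for $j<k$, dualizing gives the first assertion.

Now let $2k\le c+1$. Then $n+1-2k\ge b+1$, and therefore
\[
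A^j\cdot A^{n-1-j}\subset\cF^{n+1-2k}H^{n-1}(E)=0 .
\]
Thus $A=\bigoplus_jA^j$ is isotropic for the form $\langle x\cup y,[E]\rangle$
on $H^*(E)$. This form is nondegenerate by Poincar\'e duality, so
$\beta(Y)=\dim A\le\beta(E)/2$. Finally, $n-k\ge n+1-2k\ge b+1$ gives
$A^{n-1}=0$, and so $H_{n-1}(Y)=0$.
\end{proof}

\subsection{Rational Poincar\'e duality pairs}

The bundle structure plays no role in the second step.

\begin{proposition}\label{prop cell}
Let $n\ge3$, let $E$ be a nonempty closed oriented $(n-1)$-manifold, and let
$F\colon Y\to E$ be any map such that
\begin{equation}\label{eq T}
\begin{gathered}
F_*\text{ is injective in all degrees and bijective in degree }0,\\
H_{n-1}(Y)=0,\qquad 2\beta(Y)\le\beta(E).
\end{gathered}
\end{equation}
Let $C=\cone(F)$, and let $z\in H_{n-1}(C)$ be the image of $[E]$.
\begin{enumerate}[(a)]
\item The space $C$ is path connected, and $H_*(E)\to H_*(C)$ is surjective.
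\item Let $W=C\cup_\phi D^n$. There is a class $\mu\in H_n(W,E)$ with
$\partial\mu=[E]$ if and only if $z$ is a rational multiple of
$\phi_*[S^{n-1}]$.
\item If such a class $\mu$ exists, then $H_*(E)\to H_*(W)$ is surjective, and
$(W,E)$ is a rational Poincar\'e duality pair with orientation class $\mu$.
\end{enumerate}
\end{proposition}

\begin{proof}
As $F_*$ is injective, the sequence of the mapping cone breaks up into exact
sequences
\begin{equation}\label{eq cone}
0\longrightarrow H_j(Y)\longrightarrow H_j(E)\longrightarrow
\widetilde H_j(C)\longrightarrow0 .
\end{equation}
They give (a). They also show that $z\ne0$ and that
$\beta(C)=\beta(E)-\beta(Y)+1$.

The homology of $(W,C)$ is one-dimensional, with a generator in degree $n$
whose boundary is $\phi_*[S^{n-1}]$. So this last class spans the kernel of
$H_{n-1}(C)\to H_{n-1}(W)$. This proves (b), because $\mu$ exists exactly when
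$[E]$ maps to zero in $H_{n-1}(W)$.

Suppose that $\mu$ exists. Then $\phi_*[S^{n-1}]$ is a nonzero multiple of $z$,
and the sequence of $(W,C)$ gives $H_*(W)=H_*(C)/\Q z$. Hence
$H_*(E)\to H_*(W)$ is surjective, and
\[
\beta(W)=\beta(E)-\beta(Y),\qquad
\beta(W,E)=\beta(E)-\beta(W)=\beta(Y).
\]
By \eqref{eq T}, we have $\beta(W,E)\le\beta(W)$. For $x\in H^r(W)$, the
boundary formula for cap products reads
\[
\partial(x\cap\mu)=\pm\,(x|_E)\cap[E].
\]
The restriction $x\mapsto x|_E$ is injective, being dual to a surjection, and
$-\cap[E]$ is bijective. Therefore $-\cap\mu\colon H^*(W)\to H_*(W,E)$ is
injective. Since $\beta(W,E)\le\beta(W)<\infty$, it is bijective. It is thus
bijective in each degree.
\end{proof}

\subsection{Proof of Theorem~\ref{thm main}}

By Proposition~\ref{prop half}, the fiberwise truncation satisfies
\eqref{eq T}. Parts (b) and (c) of Proposition~\ref{prop cell} now give the
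equivalence of (i) and (ii).

Clearly (iii) implies (ii). For the converse, let $E_a$ be the components of
$E$. By Proposition~\ref{prop cell}(a), the images $z_a$ of the classes $[E_a]$
span $H_{n-1}(C)$. The space $C$ is the wedge of the mapping cones of the maps
$F^{-1}(E_a)\to E_a$. Collapsing all summands but one is a based self-map of
$C$ that sends $z$ to $z_a$. So if $z$ is in the image of $\Hur$, then so is
every $z_a$.

Finally, a local duality obstruction is a product of two classes of degrees
between $1$ and $n-2$, since $\widetilde H^0(C)=0$. It pulls back to zero under
every map $S^{n-1}\to C$. If (iii) holds, it therefore vanishes on all of
$H_{n-1}(C)$, and so it is zero. \qed

\section{Rational homotopy theory}\label{sec rht}

We keep the bundle $E\to B$, the map $f$ and the truncation cone $C$ of
Section~\ref{sec cones}. In a range of dimensions, the last assertion of
Theorem~\ref{thm main} has a converse. The minimal model argument below is that
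of \cite[Section~5]{wra}, and the connectivity it needs is already supplied by
Proposition~\ref{prop half}.

\begin{theorem}\label{thm converse}
Suppose that $f$ is a Moore approximation of degree $l$, where
$3\le n\le3l-1$, and that $C$ is simply connected. If the local duality
obstructions vanish, then $\Hur\colon\pi_{n-1}(C)\otimes\Q\to H_{n-1}(C)$ is
surjective.
\end{theorem}

\begin{proof}
Apply the first assertion of Proposition~\ref{prop half} with $l$ in place of
$k$. By \eqref{eq cone}, $H_*(C)$ has finite dimension and
$\widetilde H_j(C)=0$ for $j<l$. We use two standard facts about the minimal
Sullivan model $(\Lambda V,d)$ of such a simply connected space. First, $V$ is
concentrated in degrees $\ge l$ \cite[Proposition~12.2]{fht}. Second, the dual
of $\Hur$ is the map $H^{n-1}(\Lambda V)\to V^{n-1}$ that takes the linear part
of a cocycle \cite[Theorem~15.11 and its corollary]{fht}.

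A class in the kernel of this map is represented by a decomposable cocycle of
degree $n-1\le3l-2$. Such a cocycle is a sum of products $vw$, with $v,w\in V$
of degrees at most $2l-2$. The elements $dv$ and $dw$ are decomposable of
degree less than $2l$, so they are zero. The class is thus a sum of local
duality obstructions, and it vanishes. Hence the dual of $\Hur$ is injective.
\end{proof}

\begin{remark}
In \cite[Theorem~5.1]{wra}, one assumes instead of simple connectivity that $B$
and $L$ are connected and that $f$ is surjective on $\pi_1$. The homotopy
sequences of the two bundles then show that $\pi_1(Y)\to\pi_1(E)$ is
surjective, and van Kampen's theorem gives $\pi_1(C)=1$. So
Theorem~\ref{thm converse} covers this case.
\end{remark}

\section{Intersection spaces and the signature}\label{sec signature}

\subsection{Depth one Witt spaces}

Let $X$ be a compact oriented Thom--Mather stratified pseudomanifold of depth
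one and dimension $n$, with singular strata $B_1,\dots,B_m$, $m\ge1$, as in
\cite[Section~8]{bc}. We need only the resulting decomposition $X=N\cup_EM$.
Here $M$ is a compact oriented smooth manifold with boundary
$E=\bigsqcup_iE_i$. Each $E_i$ is a smooth bundle over the closed manifold
$B_i$, whose fiber $L_i$ is a closed manifold of dimension $c_i\ge1$. The space
$N=\bigsqcup_iN_i$ is the union of the mapping cylinders of the projections
$E_i\to B_i$. One calls $X$ a \emph{Witt space} if $H_{c_i/2}(L_i)=0$ whenever
$c_i$ is even.

Let $X$ be a Witt space, and suppose that each $L_i$ has an equivariant Moore
approximation of degree $k_i=\lfloor(c_i+1)/2\rfloor$. By the Witt condition,
it is also one of degree $l_i=\lceil(c_i+1)/2\rceil$. Let
$F_i\colon Y_i\to E_i$ be the fiberwise truncations, and put
\[
C_i=\cone(F_i),\qquad
C=\cone\Bigl(\bigsqcup_iF_i\Bigr)=\bigvee_iC_i,\qquad
IX=C\cup_EM.
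\]
The space $IX$ is the middle perversity intersection space of $X$. We write
$IH_*$ for rational intersection homology with the lower middle perversity.

\begin{theorem}\label{thm witt}
Let $n\ge3$, and let $\Hur_i$ be the rational Hurewicz homomorphism of $C_i$ in
degree $n-1$.
\begin{enumerate}[(a)]
\item If every $\Hur_i$ is surjective, then there is a rational Poincar\'e
duality space $\widehat{IX}=IX\cup e^n$ of dimension $n$.
\item If $\Hur_i$ is surjective, then the local duality obstructions of
$E_i\to B_i$ vanish. The converse holds if $C_i$ is simply connected and
\[
\dim B_i<
\begin{cases}
(c_i+1)/2&\text{for $c_i$ odd},\\
(c_i+4)/2&\text{for $c_i$ even}.
\end{cases}
\]
\item In the situation of (a), let $n=4d$. Then the intersection forms on
$H_{2d}(\widehat{IX})$ and on $IH_{2d}(X)$ have the same class in the Witt
group of $\Q$. In particular, they have the same signature.
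\end{enumerate}
\end{theorem}

\begin{proof}
(a) Each $F_i$ satisfies \eqref{eq T} by Proposition~\ref{prop half}, and hence
so does their disjoint union. The image of $[E]$ in $H_{n-1}(C)$ is the sum of
the images of the classes $[E_i]$, so it lies in the image of $\Hur$.
Proposition~\ref{prop cell} gives a Poincar\'e duality pair $(W,E)$ with
$W=C\cup_\phi D^n$ and $\partial\mu=[E]$. Put
\[
Z=\widehat{IX}=W\cup_EM=IX\cup_\phi D^n .
\]
It remains to glue the two pairs in the usual way \cite[Chapter~I]{bro}. The
class $([M],-\mu)$ in $H_n(M,E)\oplus H_n(W,E)=H_n(Z,E)$ has boundary zero, so
it lifts to a class $\nu\in H_n(Z)$. Cap products with $[M]$, $\nu$ and $-\mu$
give a ladder of long exact sequences
\[
\begin{array}{ccccccccc}
\cdots&\to&H^r(Z,W)&\to&H^r(Z)&\to&H^r(W)&\to&\cdots\\
&&\downarrow&&\downarrow&&\downarrow\\
\cdots&\to&H_{n-r}(M)&\to&H_{n-r}(Z)&\to&H_{n-r}(Z,M)&\to&\cdots
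\end{array}
\]
which commutes up to sign. By excision, the outer vertical maps are the duality
isomorphisms of $(M,E)$ and $(W,E)$. The five lemma shows that $-\cap\nu$ is
bijective.

(b) The first statement is part of Theorem~\ref{thm main}. Since
$n=\dim B_i+c_i+1$, the bound on $\dim B_i$ says that $n\le3l_i-1$. So the
second statement follows from Theorem~\ref{thm converse}.

(c) Both Witt classes will be identified with that of $M$. For $IH_{2d}(X)$
this is \cite[Corollary~10.2]{bc}, and for $H_{2d}(Z)$ it is deduced in
\cite{klim,wra} from Novikov additivity. We use the linear algebra behind
Novikov additivity to treat both at once.

Let $(H,H')$ denote either $(H_{2d}(Z),H_{2d}(W))$ or
$(IH_{2d}(X),IH_{2d}(N))$. The intersection form on $H$ is symmetric and
nondegenerate, by (a) in the first case and by \cite{gm,sieg} in the second.
Inclusion and excision give maps
\[
H_{2d}(M)\xrightarrow{\ u\ }H\xrightarrow{\ q\ }H_{2d}(M,E),
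\]
where $qu$ is the natural map and $\ker q$ is the image of $H'$. They satisfy
\begin{equation}\label{eq adj}
x\cdot u(y)=q(x)\cdot y\qquad(x\in H,\ y\in H_{2d}(M)),
\end{equation}
with the perfect Lefschetz pairing of $M$ on the right. For $Z$, this is
naturality of the cap product, which is the left square of the ladder above.
For $X$, it holds because intersection numbers with a cycle in the interior of
$M$ are computed in $M$.

We claim that $H_{2d}(E)\to H'$ is surjective. For $W$ this is
Proposition~\ref{prop cell}(c). For $N$ we argue as in
\cite[Proposition~6.5]{bc}. For an open set $U\subset B_i$, consider the
composite
\[
H_*(Y_i|_U)\longrightarrow H_*(E_i|_U)\longrightarrow IH_*(N_i|_U).
\]
The cone formula \cite{fri} says that the intersection homology of
$\mathbb R^b\times\cone(L_i)$ is $H_j(L_i)$ in degrees $j<l_i$, by inclusion,
and zero in the other degrees. So the composite is bijective when $U$ is a
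trivializing open ball. The smooth closed manifold $B_i$ has a finite cover by
such balls in which all nonempty intersections are again balls. Induction on
the number of balls, with the Mayer--Vietoris sequences and the five lemma,
shows that the composite is bijective for $U=B_i$. This proves the claim.

Put $J=\im u$. By \eqref{eq adj} we have $J^\perp=\ker q$, and by the claim
this is contained in $J$. Thus $J^\perp$ is isotropic, and $H$ is the
orthogonal sum of a hyperbolic space and a copy of $J/J^\perp$. Again by
\eqref{eq adj}, $u$ preserves intersection numbers. Hence $J/J^\perp$ is
isometric to the quotient of $H_{2d}(M)$ by the radical of its intersection
form. This quotient is the same in both cases.
\end{proof}

Theorem~\ref{thm intro} is the case $m=1$ of part (a).

\begin{remark}
In \cite[Theorem~6.3(a)]{wra} it is added that $IX$ determines the rational
homotopy type of $\widehat{IX}$ in those cases where Stasheff's uniqueness
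theorem \cite{sta} applies. This is a direct appeal to that theorem. It carries
over unchanged, since our completion is of the same form.
\end{remark}

\subsection{An example}

The following spaces satisfy the Hurewicz condition, and their singular strata
need not be orientable. Let $B\subset S^{n-1}$, $n\ge3$, be a closed connected
smooth submanifold with normal bundle $\xi$ of rank $c\ge1$. Regard $X=S^n$ as
a Witt space with singular stratum $B$. Its link bundle is the sphere bundle
$E=S(\xi\oplus\mathbb R)$, with fiber $S^c$ and structure group $O(c)$. The
inclusion of a pole is an equivariant Moore approximation of every degree from
$1$ to $c$. So $F$ is a section of $E$, and $C\simeq E/B$ is the Thom space of
$\xi$. The Pontryagin--Thom collapse $S^{n-1}\to E/B$ has local degree $\pm1$
at points of $\xi$. It therefore represents a nonzero element of
$H_{n-1}(C)\cong\Q$, and Theorem~\ref{thm witt}(a) applies.

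\end{document}
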